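\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ST}{\mathrm{ST}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
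\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Purity of Kernels and the Categorical\\ Gromov--Yomdin Equalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan computed the categorical entropy function and the polynomial entropy of every autoequivalence of a complex abelian variety. We study the range of validity of his formulas.
\begin{enumerate}[label=(\roman*)]
\item On an arbitrary smooth projective variety, in any characteristic, the formula $h_t(\Phi)=\log\rho(N(\Phi))+t\tau(\Phi)$ holds for all autoequivalences if and only if all their Fourier--Mukai kernels are shifted sheaves. The same is true for every group of autoequivalences containing the twist by an ample line bundle.
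\item On a complex projective manifold with numerically trivial canonical bundle, the Kikuta--Takahashi conjecture is equivalent to a parity condition on kernels, and it implies the polynomial Gromov--Yomdin equality at $t=0$.
\item We give a geometric criterion for all kernels to be shifted sheaves. It yields the entropy formula for abelian schemes over canonically polarized manifolds. It yields both formulas for abelian varieties in positive characteristic and for hyperelliptic varieties with poly-$\bZ$ fundamental group. An \'etale quotient of a complex abelian threefold satisfies the Kikuta--Takahashi conjecture exactly when its irregularity is positive.
\end{enumerate}
\end{abstract}

\tableofcontents

%--------------------
\section{Introduction}

The entropy function $h_t(\Phi)$ of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} records how fast the iterates of an autoequivalence $\Phi$ grow, and in which cohomological degrees. For a smooth projective variety $X$, Kikuta--Takahashi \cite{KT} conjectured the Gromov--Yomdin equality
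\begin{equation}\label{eq:KT}
h_0(\Phi)=\log\rho(N(\Phi)),
\end{equation}
where $N(\Phi)$ is the induced operator on the numerical Grothendieck group and $\rho$ is the spectral radius.

Over $\bC$, the conjecture is known for curves \cite{Kikuta}, for varieties with ample or anti-ample canonical bundle \cite{KT}, for abelian surfaces and simple abelian varieties \cite{Yoshioka}, and for bielliptic surfaces \cite{YosBi}. Yoshida \cite{YosAlb} recently proved it for varieties with finite Albanese morphism. Counterexamples were found in \cite{Fan18,Ouchi,Mattei,BK,YosBi,YosHK}.

For complex abelian varieties, Fan \cite[Theorem~1.1]{Fan26} proved the finer equalities
\begin{align}
h_t(\Phi)&=\log\rho(N(\Phi))+t\tau(\Phi),\label{eq:exp}\\
h_t^{\pol}(\Phi)&=s(N(\Phi))\label{eq:pol}
\end{align}
for all $t\in\bR$. Here $h_t^\pol$ is the polynomial entropy of \cite{FFO}, and $s$ is the polynomial growth rate of a linear operator. The slope $\tau(\Phi)$ is the common value of the shifting numbers $\tau^\pm(\Phi)=\lim_{t\to\pm\infty}h_t(\Phi)/t$ of \cite{FF}.

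In this paper we characterize the varieties on which \eqref{eq:exp} holds for all autoequivalences. From now on, $X$ is a smooth projective variety of dimension $d\geq1$ over an algebraically closed field $k$ of any characteristic.

\medskip
\noindent\textbf{Entropy and purity.}
Call an autoequivalence \emph{pure} if its Fourier--Mukai kernel is a shift of a coherent sheaf. Call a subgroup $\Gamma\subseteq\Aut\Db(X)$ \emph{polarized} if it contains $-\otimes L$ for some ample line bundle $L$. The main example is the whole group.

Fan's proof starts from Orlov's theorem that autoequivalences of abelian varieties are pure \cite{Orlov}. It then uses semihomogeneous bundles and the index theorem, which are special to abelian varieties. Our first result says that purity alone is sufficient for \eqref{eq:exp}, and that it is also necessary.

\begin{thm}\label{thm:main}
For a polarized subgroup $\Gamma\subseteq\Aut\Db(X)$, the following are equivalent:
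\begin{enumerate}[label=(\alph*)]
\item for every $\Phi\in\Gamma$ there is $\tau(\Phi)\in\bR$ such that
$$h_t(\Phi)=\log\rho(N(\Phi))+t\tau(\Phi)\qquad\text{for all }t\in\bR;$$
\item $\tau^+(\Phi)=\tau^-(\Phi)$ for every $\Phi\in\Gamma$;
\item every $\Phi\in\Gamma$ is pure.
\end{enumerate}
\end{thm}

In particular, any variety violating the Kikuta--Takahashi conjecture has an autoequivalence with distinct shifting numbers. The polynomial equality \eqref{eq:pol} cannot be added to (a), since it fails on the square of a curve of genus two (Example~\ref{eg:pol}).

\medskip
\noindent\textbf{Parity and polynomial entropy.}
When some kernel has full support, we recover \eqref{eq:pol}, and we also obtain an exact criterion for \eqref{eq:KT}. Write $K_\Phi$ for the kernel of $\Phi$, let $G$ be a split generator, and put $\epsilon_t(E,F)=\sum_j\dim\Hom(E,F[j])e^{-jt}$.

\begin{thm}\label{thm:parity}
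Let $\Gamma$ be a polarized subgroup containing an element whose kernel has support $X\times X$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $h_0(\Phi)=\log\rho(N(\Phi))$ for every $\Phi\in\Gamma$;
\item for every $\Phi\in\Gamma$, the integers $j$ with $\rk\cH^j(K_\Phi)>0$ all have the same parity;
\item $\epsilon_0(G,\Phi G)\asymp\|N(\Phi)\|$, uniformly in $\Phi\in\Gamma$.
\end{enumerate}
They imply $h_0^\pol(\Phi)=s(N(\Phi))$ for every $\Phi\in\Gamma$. If every element of $\Gamma$ is pure, then for each $t$
$$\epsilon_t(G,\Phi G)\asymp e^{t\tau(\Phi)}\|N(\Phi)\|$$
uniformly in $\Phi\in\Gamma$, and both \eqref{eq:exp} and \eqref{eq:pol} hold on $\Gamma$.
\end{thm}

The theorem applies to $\Gamma=\Aut\Db(X)$ whenever $X$ is an abelian variety, or $k=\bC$ and $\omega_X$ is numerically trivial (Proposition~\ref{prop:Ktrivial}).

\medskip
\noindent\textbf{A geometric criterion.}
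Fix a prime $\ell\neq\operatorname{char}k$. We call a projective scheme $W$ \emph{irregular} if there is a morphism $\nu\colon C\to W$ from a smooth projective curve such that $\nu^*\colon H^1(W,\bQ_\ell)\to H^1(C,\bQ_\ell)$ is nonzero. For example, a connected $W$ with a nonconstant morphism to an abelian variety is irregular.

\begin{thm}\label{thm:irregular}
Suppose that every connected closed subset of $X$ of positive dimension on which $\omega_X$ is numerically trivial is irregular. Then every autoequivalence of $\Db(X)$ is pure and satisfies \eqref{eq:exp}.
\end{thm}

By a \emph{hyperelliptic variety} we mean the quotient of a complex abelian variety by a finite group acting freely. A group is \emph{poly-$\bZ$} if it has a finite subnormal series with infinite cyclic quotients.

\begin{cor}\label{cor:examples}
Equality \eqref{eq:exp} holds for every autoequivalence of $\Db(X)$ in the following cases:
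\begin{enumerate}[label=(\roman*)]
\item $X$ has a morphism to an abelian variety such that $\omega_X$ has nonzero degree on every contracted curve;
\item $X$ is an abelian scheme over a complex projective manifold with ample canonical bundle;
\item $X$ is a hyperelliptic variety with poly-$\bZ$ fundamental group.
\end{enumerate}
In case (iii), and for abelian varieties in any characteristic, \eqref{eq:pol} holds as well.
\end{cor}

Case (i) includes varieties with finite Albanese morphism in every characteristic. The next result shows that the assumption on the fundamental group in (iii) cannot be omitted. In particular, the Kikuta--Takahashi conjecture does not descend along finite \'etale covers.

\begin{cor}\label{cor:threefold}
A hyperelliptic threefold $X$ satisfies \eqref{eq:KT} for all autoequivalences if and only if $H^1(X,\cO_X)\neq0$. In that case it satisfies \eqref{eq:exp} and \eqref{eq:pol}. No other complex projective threefold with numerically trivial canonical bundle satisfies \eqref{eq:exp} for all autoequivalences.
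\end{cor}

We leave two questions open. One is whether $\tau^+(\Phi)=\tau^-(\Phi)$ implies \eqref{eq:exp} for a single $\Phi$. The other is to find an exact criterion for \eqref{eq:KT} when no kernel has full support.

\medskip
\noindent\textbf{Outline of the proofs.}
The kernel of a composition is the pushforward of a tensor product of kernels on a power of $X$. Inserting ample twists between the factors makes the local cohomological degrees of this tensor product visible in global cohomology. We show that one twist works for compositions of every length. If $\Phi$ is not pure, this produces an element of $\Gamma$ whose iterates have cohomology along two different slopes.

If all elements of $\Gamma$ are pure, these tensor products are shifted Cohen--Macaulay sheaves. A dimension count then produces an equidimensional fibration $X\to B$ preserved by $\Gamma$. We bound the entropy by the sum of a contribution from the fibers and a contribution from $B$. The degree of the kernel controls this sum, and it is a numerical invariant. The same fiber estimate, with $B$ a point, gives the upper bound in Theorem~\ref{thm:parity}.

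For Theorem~\ref{thm:irregular}, we transport the truncation filtration of $\Phi(\cO_x)$ back to $\cO_x$. Its factors are invariant under the connected Picard group of a thickening of their support. Irregularity forces this support to be finite.

\medskip
\noindent\textbf{Note on related work.}
The closest results are those of Fan \cite{Fan26} and Yoshida \cite{YosAlb}. We use neither semihomogeneous bundles nor stability conditions, but several ideas come from earlier work.

The passage from $t=0$ to all $t$ in Lemma~\ref{lem:shift} follows \cite{Fan26}. The maximal dimension of the support of a kernel was studied by Uehara \cite{Uehara}. The splitting of entropy into base and fiber terms is modeled on Bowen's inequality \cite{Bowen} and the product formula of Dinh--Nguy\^en \cite{DN}. The proof of Theorem~\ref{thm:irregular} adapts an argument of Fu--Li--Zhao \cite{FLZ}, who let $\Pic^0(X)$ act on the Harder--Narasimhan factors of a skyscraper sheaf. Composing with a line bundle to violate \eqref{eq:KT} goes back to \cite{Fan18,Ouchi}, and equivariant descent is used for this purpose in \cite{YosBi,YosHK}.

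\medskip
\noindent\textbf{Organization of the paper.}
After the preliminaries in Section~\ref{sec:prelim}, we prove the necessity of purity in Section~\ref{sec:necessity}. Section~\ref{sec:fibration} constructs the invariant fibration, and Section~\ref{sec:entropy} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:parity} and~\ref{thm:irregular} are proved in Sections~\ref{sec:parity} and~\ref{sec:geometry}.

\medskip
\noindent\textbf{Conventions.}
Autoequivalences are exact and $k$-linear, and functors are derived unless stated otherwise. For a polarized $\Gamma$, we fix a very ample $\cO(1)$, of class $H$, such that $T=-\otimes\cO(1)$ lies in $\Gamma$. Points called $x$ or $y$ are closed. We write $P|_z=P\otimes\kappa(z)$ for the derived fiber of a complex, and $H^\bullet$ for total cohomology. A \emph{shifted sheaf} is a complex with at most one nonzero cohomology sheaf.

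The notation $a\asymp b$ means that each quantity is at most a constant multiple of the other. For an invertible operator $u$, the integer $s(u)+1$ is the largest size of a Jordan block with eigenvalue of modulus $\rho(u)$. Thus $\|u^n\|\asymp\rho(u)^nn^{s(u)}$.

%--------------------
\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and complexity}
We use the split generator $G=\bigoplus_{i=0}^d\cO(i)$; see \cite[Theorem~4]{OrlovGen}. By \cite[Theorem~2.6]{DHKK} and \cite{FFO},
$$
h_t(\Phi)=\lim_{n\to\infty}\frac{\log\epsilon_t(G,\Phi^nG)}{n},\qquad
h_t^\pol(\Phi)=\limsup_{n\to\infty}\frac{\log\epsilon_t(G,\Phi^nG)-nh_t(\Phi)}{\log n}.
$$
In particular $h_t(\Phi^n)=nh_t(\Phi)$ for $n\geq1$. For another split generator $G'$, long exact sequences give $\epsilon_t(G,E)\asymp\epsilon_t(G',E)$ and $\epsilon_t(E,\Phi G)\asymp\epsilon_t(E,\Phi G')$, uniformly in $E$ and $\Phi$. Nondegeneracy of the Euler pairing gives a constant $C$ with
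\begin{equation}\label{eq:lower}
\|N(\Phi)\|\leq C\epsilon_0(G,\Phi G)
\end{equation}
for all $\Phi$, so $h_0(\Phi)\geq\log\rho(N(\Phi))$; see \cite{KST} and \cite[\S2.3]{Fan26}.

If $H^{j_n}(X,\Phi^n\cO_X)\neq0$ for all $n$, then $\epsilon_t(G,\Phi^nG)\geq e^{-j_nt}$. Therefore
\begin{equation}\label{eq:slopes}
\tau^-(\Phi)\leq\liminf_{n\to\infty}\frac{-j_n}{n}\leq\limsup_{n\to\infty}\frac{-j_n}{n}\leq\tau^+(\Phi).
\end{equation}

For a set $\cS$ of objects, let $\delta(\cS,E)$ be the least $n$ such that $E$ is a direct summand of an iterated extension of $n$ shifts of objects of $\cS$. As in \cite[\S2]{DHKK}, applying an exact functor to both arguments does not increase $\delta$, and
\begin{equation}\label{eq:delta}
\delta(\cS,E)\leq\delta(\cS',E)\sup_{F\in\cS'}\delta(\cS,F),\qquad
\epsilon_0(G,E)\leq\delta(\cS,E)\sup_{F\in\cS}\epsilon_0(G,F).
\end{equation}

\subsection{Widths of perfect complexes}
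Let $Y$ be a smooth variety and $0\neq P\in\Db(Y)$. For $z\in\Supp P$, let $\alpha_P(z)$ and $\beta_P(z)$ be the lowest and highest degrees in which $P|_z$ has cohomology. We call $w_P=\beta_P-\alpha_P$ the \emph{width}. Near $z$, the object $P$ is a complex of free modules in degrees $[\alpha_P(z),\beta_P(z)]$. Hence $\beta_P$ and $-\alpha_P$ are upper semicontinuous. Both are compatible with pullback and additive under tensor product. By Nakayama's lemma, $\beta_P(z)$ is the top cohomological degree of the stalk $P_z$.

\begin{lemma}\label{lem:width}
\begin{enumerate}[label=(\roman*)]
\item If $P$ and $P^\vee$ are shifted sheaves, then $w_P$ is constant, and $P$ is a shift of a Cohen--Macaulay sheaf whose support has pure codimension $w_P$.
\item If $\alpha_P$ and $\beta_P$ are constant and $w_P\leq\codim\Supp P$, then $P$ is a shifted sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
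(i) Suppose $P$ lies in degree $0$ and $P^\vee$ in degree $q$. Then $\beta_P=0$ and $-\alpha_P=\beta_{P^\vee}=q$. So $P$ has projective dimension $q$ at every point of its support, and the Auslander--Buchsbaum formula gives the claim.

(ii) Put $c=\codim\Supp P$. The cohomology sheaves of $P^\vee$ lie in degrees $\leq-\alpha_P$, and their duals lie in degrees $\geq c$. Thus $P=P^{\vee\vee}$ lies in degrees $\geq\alpha_P+c\geq\beta_P$. It also lies in degrees $\leq\beta_P$.
\end{proof}

\subsection{Kernels and their supports}
We refer to \cite{Huy} for Fourier--Mukai transforms $\Phi_P(E)=p_{2*}(P\otimes p_1^*E)$. For an autoequivalence $\Phi$, put $Z_\Phi=\Supp K_\Phi$, and regard it as a relation on $X$. Its fiber $Z_\Phi(x)=\Supp\Phi(\cO_x)$ is nonempty and connected, so $Z_\Phi$ is connected. The transpose of $K_\Phi$ is again the kernel of an equivalence. The kernel of $\Phi^{-1}$ is the transpose of $K_\Phi^\vee\otimes p_2^*\omega_X[d]$. Hence $Z_{\Phi^{-1}}$ is the transpose of $Z_\Phi$, and
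\begin{equation}\label{eq:inverse}
\alpha_{K_{\Phi^{-1}}}(y,x)=-\beta_{K_\Phi}(x,y)-d,\qquad
\beta_{K_{\Phi^{-1}}}(y,x)=-\alpha_{K_\Phi}(x,y)-d.
\end{equation}

Number the factors of $X^{n+1}$ from $0$ to $n$, and put
$$
\cK(\Phi_1,\ldots,\Phi_n)=\bigotimes_{i=1}^np_{i-1,i}^*K_{\Phi_i}.
$$
Its support is the set of chains
$$
\Ch(\Phi_1,\ldots,\Phi_n)=\{(x_0,\ldots,x_n):(x_{i-1},x_i)\in Z_{\Phi_i}\text{ for all }i\}.
$$

\begin{lemma}\label{lem:Serre}
Put $\Theta=\Phi_nT^m\Phi_{n-1}\cdots T^m\Phi_1$. For $m\gg0$, we have $Z_\Theta=Z_{\Phi_n}\circ\cdots\circ Z_{\Phi_1}$, and $\Theta$ is pure if and only if $\cK=\cK(\Phi_1,\ldots,\Phi_n)$ is a shifted sheaf.
\end{lemma}

\begin{proof}
We have $K_\Theta=p_{0n*}(\cK\otimes\cO(0,m,\ldots,m,0))$. Relative Serre vanishing and relative global generation give $\Supp\cH^j(K_\Theta)=p_{0n}(\Supp\cH^j(\cK))$ for all $j$ when $m\gg0$.
\end{proof}

\begin{lemma}\label{lem:Thomason}
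Let $P,Q\in\Db(X\times X)$ satisfy $\Supp P\subseteq\Supp Q$. There is a constant $C$ such that
$$\delta\bigl(G\otimes\Phi_Q(G\otimes E),\Phi_P(E)\bigr)\leq C\qquad\text{for all }E\in\Db(X).$$
\end{lemma}

\begin{proof}
By \cite[Lemma~3.14]{Thomason}, $P$ belongs to the thick tensor ideal generated by $Q$. Since $G\boxtimes G$ is a split generator, this ideal is the thick subcategory generated by $Q\otimes(G\boxtimes G)$. Take $C=\delta(Q\otimes(G\boxtimes G),P)$ and apply the exact functor $P'\mapsto\Phi_{P'}(E)$.
\end{proof}

%--------------------
\section{Shifting numbers detect purity}\label{sec:necessity}

The implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:main} follows from a more precise statement.

\begin{thm}\label{thm:necessity}
If $\Phi\in\Aut\Db(X)$ is not pure, then $\Theta_m=T^m\Phi^{-1}T^{2m}\Phi T^m$ satisfies $\tau^+(\Theta_m)\neq\tau^-(\Theta_m)$ for all $m\gg0$.
\end{thm}

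\subsection{A nonvanishing result uniform in the length}
In Lemma~\ref{lem:Serre}, the twist depends on the number of factors. To study iterates we need a twist that does not.

\begin{prop}\label{prop:nonvanishing}
Let $\mathcal P$ be a finite set of objects of $\Db(X\times X)$. There is $m_0$ with the following property. Let $m\geq m_0$, $n\geq1$ and $P_1,\ldots,P_n\in\mathcal P$, and put
$$Y=X^{n+1},\qquad\cK=\bigotimes_{i=1}^np_{i-1,i}^*P_i(m,m).$$
Then $H^j(Y,\cK)\neq0$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $j=\beta_\cK(z)$ for a closed point $z\in\Supp\cK$;
\item $j=\alpha_\cK(\eta)+\codim_YS$, where $S$ is an irreducible component of $\Supp\cK$ with generic point $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $m$ so large that the cohomology sheaves of each $P(m,m)$, for $P\in\mathcal P$, are globally generated and have no higher cohomology. Put $z_i=p_{i-1,i}(z)$. Then $P_i(m,m)$ has a global class of degree $\beta_{P_i}(z_i)$ that is nonzero in the derived fiber at $z_i$. The product of the pullbacks of these classes is nonzero in $\cK|_z$.

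(ii) We first claim that there is $m_1$ such that the image of
$$H^\bullet(S',P(m,m)|_{S'})\longrightarrow H^\bullet(P(m,m)|_{\eta'})$$
spans the target, for all $m\geq m_1$, all $P\in\mathcal P$, and all integral closed $S'\subseteq X\times X$ with generic point $\eta'$. Indeed, let $S_0$ be integral and closed. Choose a dense open $U\subseteq S_0$ on which the cohomology sheaves of $P|_{S_0}$ are locally free. Over $U$, their formation commutes with passing to fibers. Serre's theorems on $S_0$ therefore give one bound valid for all $S'$ with $\eta'\in U$. Noetherian induction proves the claim.

Choose $a\geq0$ such that all the bundles $(\bigwedge^iT_X)(a)$ are globally generated, and let $m\geq m_1+a$. Write $\cK=\cK'\otimes L$, where $\cK'$ is defined with $m-a$ in place of $m$, and $L=\cO(a,2a,\ldots,2a,a)$. Let $\iota\colon S\to Y$ be the inclusion of $S$ with its reduced structure, and put $q=\codim_YS$. Apply the claim to each $p_{i-1,i}(S)$, pull back to $S$, and multiply. This gives a class
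$$u\in H^{\alpha_\cK(\eta)}(S,\iota^*\cK')$$
that is nonzero at $\eta$.

The complex $\iota^!\cO_Y$ lies in degrees $\geq q$, and its stalk at $\eta$ is $\kappa(\eta)[-q]$. Its $q$th cohomology sheaf is $\omega_S\otimes\omega_Y^{-1}$, where $\omega_S$ is the dualizing sheaf. Restricting differential forms to the normalization of $S$ and applying the trace gives a map $\Omega_Y^{\dim S}\to\omega_S$, which is surjective on the smooth locus of $S$. Thus we have a generically surjective map
$$\textstyle\bigwedge^qT_Y\otimes L\longrightarrow\cH^q(\iota^!L).$$
The source is a direct sum of external products of globally generated bundles. Hence there is a class $v\in H^q(S,\iota^!L)$ that is nonzero at $\eta$.

Since $\cK'$ is perfect, $\iota^!\cK=\iota^*\cK'\otimes\iota^!L$. So
$$uv\in H^j(S,\iota^!\cK)=\Ext_Y^j(\cO_S,\cK)$$
is nonzero at $\eta$, and $j$ is the lowest cohomological degree of
$$\RHom_{\cO_{Y,\eta}}(\kappa(\eta),\cK_\eta)\cong\cK|_\eta[-q].$$
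The stalk $\cK_\eta$ has cohomology of finite length. Therefore $j$ is also its lowest cohomological degree, and $\Ext^j(\kappa(\eta),\cK_\eta)$ is the socle of $H^j(\cK_\eta)$. The composition $\cO_Y\to\cO_S\xrightarrow{uv}\cK[j]$ sends $1$ to a nonzero element of this socle. It is thus a nonzero element of $H^j(Y,\cK)$.
\end{proof}

\subsection{Comparison of the two slopes}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Take $m\geq m_0$ for $\mathcal P=\{K_\Phi,K_{\Phi^{-1}}\}$, and suppose $\tau^+(\Theta_m)=\tau^-(\Theta_m)=\tau$. We show that $\Phi$ is pure. Write $\alpha,\beta,w$ for the functions attached to $K_\Phi$. Let $\cK_n$ be the complex of Proposition~\ref{prop:nonvanishing} for the alternating sequence $K_\Phi,K_{\Phi^{-1}},\ldots$ of length $2n$. Then
$$H^j(X^{2n+1},\cK_n)=H^j(X,\Theta_m^n\cO_X).$$

Let $(x,y)\in Z_\Phi$. By \eqref{eq:inverse}, the value of $\beta_{\cK_n}$ at $(x,y,x,\ldots,y,x)$ is $n(w(x,y)-d)$. Proposition~\ref{prop:nonvanishing}(i) and \eqref{eq:slopes} give $\tau=d-w(x,y)$, so $w$ is constant. The upper semicontinuous functions $\beta$ and $-\alpha$ have constant sum, so they are locally constant. They are constant because $Z_\Phi$ is connected.

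Put $c=\codim Z_\Phi$, and choose a component $Z_1$ of codimension $c$. Consider the $2n$ subvarieties of $X^{2n+1}$ obtained by pulling back $Z_1$ and its transpose alternately. They have a common point $(x,y,x,\ldots,x)$, so their intersection has codimension at most $2nc$. Hence $\Supp\cK_n$ has a component of codimension $q_n\leq2nc$. By \eqref{eq:inverse}, $\alpha_{\cK_n}=-n(w+d)$. Proposition~\ref{prop:nonvanishing}(ii) and \eqref{eq:slopes} now give
$$d-w=\tau=\lim_{n\to\infty}\frac{n(w+d)-q_n}{n}\geq w+d-2c.$$
Thus $w\leq c$, and $\Phi$ is pure by Lemma~\ref{lem:width}(ii).
\end{proof}

%--------------------
\section{The invariant fibration}\label{sec:fibration}

Throughout this section, $\Gamma$ is a polarized group all of whose elements are pure. For $\Phi\in\Gamma$, write
$$K_\Phi=\cF_\Phi[\sh(\Phi)],\qquad\dim Z_\Phi=d+g(\Phi),$$
where $\cF_\Phi$ is a coherent sheaf. Put $g=\max_{\Phi\in\Gamma}g(\Phi)$ and $b=d-g$.

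\begin{thm}\label{thm:fibration}
There is a morphism $\pi\colon X\to B$ onto a normal projective variety of dimension $b$, with $\pi_*\cO_X=\cO_B$ as sheaves and all fibers of dimension $g$, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Some $\Psi\in\Gamma$ has $Z_\Psi=X\times_BX$ as a set.
\item There is a homomorphism $\Gamma\to\Aut(B)$, $\Phi\mapsto f_\Phi$, such that $\pi(y)=f_\Phi(\pi(x))$ for all $(x,y)\in Z_\Phi$. For every $E\in\Db(X)$ and every perfect complex $J$ on $B$,
\begin{equation}\label{eq:linear}
\Phi(E\otimes\pi^*J)\cong\Phi(E)\otimes\pi^*f_{\Phi*}J.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Dimensions of chains}

\begin{lemma}\label{lem:chains}
For $\Phi_1,\ldots,\Phi_n\in\Gamma$, the complex $\cK(\Phi_1,\ldots,\Phi_n)$ is a shift of a Cohen--Macaulay sheaf, and $\Ch(\Phi_1,\ldots,\Phi_n)$ has pure dimension $d+\sum_ig(\Phi_i)$. For $\Phi\in\Gamma$, every component of $Z_\Phi$ surjects onto both factors.
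\end{lemma}

\begin{proof}
The complex is a shifted sheaf by Lemma~\ref{lem:Serre}. So is its dual, which is $\cK(\Phi_n^{-1},\ldots,\Phi_1^{-1})$ up to a shift, a line bundle and the reversal of the factors. Lemma~\ref{lem:width}(i) applies. For $n=1$ it shows that $K_\Phi$ has width $d-g(\Phi)$. Additivity of widths gives the dimension for all $n$.

For a component $Z_1$ of $Z_\Phi$, the set of $(x,y,x')$ with $(x,y),(x',y)\in Z_1$ has dimension at least $2(d+g(\Phi))-\dim p_2(Z_1)$. It lies in $\Ch(\Phi,\Phi^{-1})$, which has dimension $d+2g(\Phi)$. Hence $p_2(Z_1)=X$. The same argument for $\Phi^{-1}$ treats $p_1$.
\end{proof}

The sheaf $\cF_\Phi$ is thus Cohen--Macaulay of pure dimension $d+g(\Phi)$. By miracle flatness, it is flat over the open subset of the first factor where $\dim Z_\Phi(x)=g(\Phi)$. By Lemma~\ref{lem:Serre}, the set of relations $\{Z_\Phi:\Phi\in\Gamma\}$ is closed under composition.

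\begin{lemma}\label{lem:equivalence}
Let $\Psi\in\Gamma$ satisfy $g(\Psi)=g$, and suppose that $R=Z_\Psi$ is reflexive and symmetric. Then $R$ is an equivalence relation. Its classes are connected of dimension $g$, and they are the fibers of a morphism from $X$ to a projective space.
\end{lemma}

\begin{proof}
Let $V\subseteq X$ be the open set where $\dim R(x)=g$. Over $V$, the sheaf $\cF_\Psi$ is a flat family of $g$-dimensional sheaves. The Chow forms of their fundamental cycles define a morphism $\gamma$ from $V$ to a projective space \cite{KM}. The cycle at $x$ has support $R(x)$, and its degree does not depend on $x$.

Suppose that $\dim(R\circ R)(x)\leq g$. For $y\in R(x)$, we have $R(y)\subseteq(R\circ R)(x)$, so $y\in V$. Only finitely many effective $g$-cycles of a given degree are supported on $(R\circ R)(x)$. Hence $\gamma$ takes finitely many values on $R(x)$. This set is connected and contains $x$, so
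\begin{equation}\label{eq:gamma}
\gamma(y)=\gamma(x)\quad\text{and}\quad R(y)=R(x)\qquad\text{for all }y\in R(x).
\end{equation}
By maximality of $g$, this applies to a general $x$. Thus $R\circ R$ and $R$ agree over a dense open subset of $X$. Every component of $R\circ R$ dominates $X$ by Lemma~\ref{lem:chains}, so $R\circ R=R$.

Now let $x$ be arbitrary. Since $R$ is an equivalence relation, $R(x)^{n+1}$ is contained in the set $\Ch(\Psi,\ldots,\Psi)$ of chains of length $n$. Lemma~\ref{lem:chains} gives $(n+1)\dim R(x)\leq d+ng$ for every $n$, so $\dim R(x)=g$. Therefore $V=X$, and \eqref{eq:gamma} holds for all $x$. Conversely, $\gamma(x)=\gamma(y)$ implies $R(x)=R(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Choose $\Phi_0\in\Gamma$ with $g(\Phi_0)=g$, and put $\Psi=\Phi_0^{-1}T^m\Phi_0$ with $m\gg0$. Then $R=Z_\Psi$ is reflexive and symmetric. Each of its fibers contains a fiber of $Z_{\Phi_0^{-1}}$, so $g(\Psi)=g$. Let $\pi$ be the Stein factorization of the morphism in Lemma~\ref{lem:equivalence}. This proves (i).

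Let $\Phi\in\Gamma$. The relation $R'=R\circ Z_{\Phi^{-1}}\circ R\circ Z_\Phi\circ R$ is symmetric and contains $R$, so Lemma~\ref{lem:equivalence} applies to it. Each class of $R'$ is a connected $g$-dimensional union of fibers of $\pi$, hence a single fiber. Thus $R'=R$. Together with the same statement for $\Phi^{-1}$, this shows that $(\pi\times\pi)(Z_\Phi)$ is the graph of a bijection $f$ on the closed points of $B$. By properness, $f$ is a homeomorphism.

For an open $U\subseteq X$, the $\cO(U)$-linear autoequivalence $\id\boxtimes\Phi$ of $\Db(U\times X)$ sends the restriction of $\cO_\Delta$ to the restriction of $K_\Phi$. Hence $\cO(U)\to\End(\cF_\Phi|_{U\times X})$ is an isomorphism. The same holds for the second factor. Now let $B_0\subseteq B$ be open, and put $U=\pi^{-1}(B_0)$ and $U'=\pi^{-1}(f(B_0))$. The sets $U\times X$ and $X\times U'$ have the same intersection with $Z_\Phi$. We obtain isomorphisms of $k$-algebras
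$$\cO_B(B_0)\cong\End(\cF_\Phi|_{U\times U'})\cong\cO_B(f(B_0)),$$
compatible with restriction. They make $f$ an automorphism $f_\Phi$ of $B$. Corresponding functions act identically on $\cF_\Phi$, so $f_\Phi\pi p_1=\pi p_2$ on the scheme-theoretic support of $\cF_\Phi$. The projection formula gives \eqref{eq:linear}. Finally, $Z_{\Phi\Phi'}\subseteq Z_\Phi\circ Z_{\Phi'}$ gives $f_{\Phi\Phi'}=f_\Phi f_{\Phi'}$.
\end{proof}

\subsection{Degrees and shifts of kernels}
Fix a very ample line bundle $\cO_B(1)$, of class $\xi$. For $f\in\Aut(B)$, let
$$D(f)=(\xi+f^*\xi)^b=D(f^{-1})$$
be the degree of its graph. If $B$ is a point, then $D(f)=1$.

\begin{prop}\label{prop:degree}
There is a constant $C$ such that
$$\dim H^\bullet(K_\Phi|_{(x,y)})\leq C\,\frac{\|N(\Phi)\|}{D(f_\Phi)}$$
for all $\Phi\in\Gamma$ and all $x,y\in X$.
\end{prop}

\begin{proof}
We first show that $\cF_\Phi$ is flat over the first factor. Put $E=\Phi(\cO_x)$. For $m\gg0$, the fibers of $Z_{\Psi T^m\Phi}=Z_\Psi\circ Z_\Phi$ are fibers of $\pi$. So $\cF_{\Psi T^m\Phi}$ is flat over the first factor, and $\Psi(E(m))$ is a shifted sheaf. Since $\cF_\Psi$ is also flat over the first factor,
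$$\cH^j(\cF_\Psi\otimes p_1^*E)=\cF_\Psi\otimes p_1^*\cH^j(E),$$
which is nonzero whenever $\cH^j(E)$ is. By Serre's theorems, $\Psi(E(m))$ and $E$ have equally many nonzero cohomology sheaves for $m\gg0$. Hence $E$ is a shifted sheaf. The ordinary restriction $\cF_x$ of $\cF_\Phi$ to $\{x\}\times X$ is nonzero, so the higher Tor sheaves vanish. This proves flatness.

Put $g'=g(\Phi)$. Each $\cF_x$ is locally the quotient of a Cohen--Macaulay module by a regular sequence. It is therefore Cohen--Macaulay of pure dimension $g'$. Its degree $\mu$ with respect to $H$ does not depend on $x$. General hyperplanes $l_1,\ldots,l_{g'}$ through $y$ form a regular sequence on $\cF_x$. The tensor product of $\cF_x$ with their Koszul complex is thus a sheaf $\overline\cF$ of length $\mu$. The fiber of the Koszul complex at $y$ has zero differential, so
\begin{equation}\label{eq:Betti}
\dim H^\bullet(K_\Phi|_{(x,y)})=\dim H^\bullet(\cF_x|_y)\leq\dim H^\bullet(\overline\cF|_y)\leq2^d\mu.
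\end{equation}

Let $[\cF_\Phi]$ be the fundamental cycle of $\cF_\Phi$. Put $H_i=p_i^*H$ and $\xi_i=p_i^*\pi^*\xi$, and choose $a\geq1$ such that $aH-\pi^*\xi$ is nef. On $Z_\Phi$ we have $\xi_2=p_1^*\pi^*f_\Phi^*\xi$. Also $p_{1*}([\cF_\Phi]\cdot H_2^{g'})=\mu[X]$. Therefore
\begin{align*}
a^b\,[\cF_\Phi]\cdot(H_1+H_2)^{d+g'}
&\geq[\cF_\Phi]\cdot H_2^{g'}H_1^{g}(\xi_1+\xi_2)^b\\
&=\mu\,H^g\cdot\pi^*(\xi+f_\Phi^*\xi)^b\ \geq\ \mu\,D(f_\Phi).
\end{align*}
The number $[\cF_\Phi]\cdot(H_1+H_2)^{d+g'}$ is the $(d+g')$th finite difference of the Hilbert polynomial
$$\chi(\cF_\Phi(m,m))=\pm\chi(\cO(-m),\Phi(\cO(m))).$$
Its values at $m=0,\ldots,2d$ are, up to sign, fixed linear functionals of $N(\Phi)$. Hence $\mu D(f_\Phi)\leq C\|N(\Phi)\|$, and \eqref{eq:Betti} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:shift}
There is a function $\tau\colon\Gamma\to\bR$ with $\tau(\Phi^n)=n\tau(\Phi)$ such that, for each $t$,
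$$\epsilon_t(G,\Phi G)\asymp e^{t\tau(\Phi)}\epsilon_0(G,\Phi G)$$
uniformly in $\Phi\in\Gamma$. In particular, $h_t(\Phi)=h_0(\Phi)+t\tau(\Phi)$ and $h_t^\pol(\Phi)=h_0^\pol(\Phi)$.
\end{lemma}

\begin{proof}
The complex $p_{01}^*\cF_\Phi\otimes p_{12}^*\cF_{\Phi'}$ is a shifted sheaf with nonzero $\cH^0$, so it is a sheaf. Its pushforward by $p_{02}$ lies in degrees $[0,d]$. Thus $|\sh(\Phi'\Phi)-\sh(\Phi')-\sh(\Phi)|\leq d$. It follows that $\tau(\Phi)=\lim_n\sh(\Phi^n)/n$ exists and that $|\tau-\sh|\leq d$. Finally, $\Hom(G,\Phi G[j])$ vanishes unless $0\leq j+\sh(\Phi)\leq2d$.
\end{proof}

%--------------------
\section{The Gromov--Yomdin equality for pure kernels}\label{sec:entropy}

Keep the assumptions and notation of Section~\ref{sec:fibration}. We prove one estimate along the fibers of $\pi$ and one on its base.

\begin{thm}\label{thm:fiber}
Let $\cS=\{G\otimes\pi^*\cO_B(l):l\in\bZ\}$. There is a constant $C$ such that
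$$\delta(\cS,\Phi G)\leq C\,\frac{\|N(\Phi)\|}{D(f_\Phi)}\qquad\text{for all }\Phi\in\Gamma.$$
\end{thm}

\begin{prop}\label{prop:base}
Fix $f\in\Aut(B)$ and $l\geq1$. There is a constant $C'$ such that
$$\epsilon_0(G,G\otimes\pi^*L)\leq C'n^{C'}D(f^n)$$
for all $n\geq1$ and all line bundles $L=\bigotimes_{i=0}^{n-1}(f^i)^*\cO_B(l_i)$ with $|l_i|\leq l$.
\end{prop}

Before proving them, we explain how they give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from Theorem~\ref{thm:necessity}. Assume (c). By \eqref{eq:lower} and Lemma~\ref{lem:shift}, it remains to show that $h_0(\Phi)\leq\log\rho(N(\Phi))$.

Put $f=f_\Phi$ and $\sigma(f)=\limsup_n\frac1n\log D(f^n)$. This number is finite, since $f^*$ acts linearly on numerical divisor classes. The value $\nu=\delta(\cS,\Phi G)$ is attained using finitely many objects of $\cS$, say with twists in $[-l,l]$. By \eqref{eq:linear} and induction, $\Phi^nG$ is a summand of an iterated extension of at most $\nu^n$ shifts of objects $G\otimes\pi^*L$, with $L$ as in Proposition~\ref{prop:base} for $f^{-1}$. Hence $h_0(\Phi)\leq\log\nu+\sigma(f)$. Theorem~\ref{thm:fiber} now gives
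$$h_0(\Phi)\leq\log\bigl(C\|N(\Phi)\|\bigr)-\log D(f)+\sigma(f),$$
with $C$ independent of $\Phi$. Apply this to $\Phi^n$, use $\sigma(f^n)\leq n\sigma(f)$, and divide by $n$:
$$h_0(\Phi)\leq\frac{\log\bigl(C\|N(\Phi)^n\|\bigr)}{n}-\frac{\log D(f^n)}{n}+\sigma(f).$$
Along a subsequence realizing $\sigma(f)$, the right side tends to $\log\rho(N(\Phi))$.
\end{proof}

\subsection{The estimate along the fibers}
The next two lemmas do not use purity. Let $\varpi\colon X\to\bP^M$ be a morphism, and put
$$\cR=(\varpi\times\varpi)^*\cO_{\Delta},\qquad Q_x=\varpi^*\cO_{\varpi(x)}.$$
Then $\cR$ is the kernel of $\varpi^*\varpi_*$, its support is $X\times_{\bP^M}X$, and $\Phi_\cR(\cO_x)=Q_x$.

\begin{lemma}\label{lem:sandwich}
Let $\Psi$ be an autoequivalence with $Z_\Psi=X\times_{\bP^M}X$. There is a constant $C$ such that
$$\dim H^\bullet\bigl(X,G\otimes Q_y\otimes\Phi(G\otimes Q_x)\bigr)\leq C\sum_{i,j=0}^d\dim H^\bullet\bigl(K_{\Psi T^i\Phi T^j\Psi}|_{(x,y)}\bigr)$$
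for all $\Phi\in\Aut\Db(X)$ and all $x,y\in X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Thomason} with $P=\cR\otimes p_2^*G$, $Q=K_\Psi$ and $E=\cO_x$. It bounds $\delta(G\otimes\Psi(\cO_x),G\otimes Q_x)$ independently of $x$. With the transpose of $K_\Psi$, it bounds $\delta(G\otimes K_\Psi|_{X\times\{y\}},G\otimes Q_y)$ independently of $y$. Hence the left side is at most a constant times
$$\dim H^\bullet\bigl(X,K_\Psi|_{X\times\{y\}}\otimes G\otimes\Phi(G\otimes\Psi(\cO_x))\bigr).$$
By base change, this is the sum on the right side.
\end{proof}

\begin{lemma}\label{lem:resolution}
Let $P\in\Db(\bP^M)$ have its cohomology sheaves in degrees $[a,a+w]$, and put $r(P)=\max_z\dim H^\bullet(P|_z)$, where $z$ runs over the closed points. Then
$$\delta(\{\cO(l)\}_{l\in\bZ},P)\leq2^{w+M+1}(M+1)\,r(P).$$
\end{lemma}

\begin{proof}
A globally generated coherent sheaf on $\bP^M$ whose ordinary fibers have dimension at most $r$ is generated by $r+M$ general sections. Indeed, the tuples of sections that fail to generate at a given point have codimension at least $M+1$.

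Assume $P\neq0$ and put $P_0=P$. Suppose $P_i$ lies in degrees $\leq j=a+w-i$. The ordinary fibers of $\cH^j(P_i)$ have dimension at most $r(P_i)$. For $l\gg0$, this sheaf twisted by $\cO(l)$ is globally generated, and its sections lift to $H^j(\bP^M,P_i(l))$. So there is a morphism
$$\cO(-l)^{\oplus(r(P_i)+M)}[-j]\longrightarrow P_i$$
that is surjective on $\cH^j$. Its cone $P_{i+1}$ lies in degrees $<j$, and $r(P_{i+1})+M\leq2(r(P_i)+M)$.

For $n=w+M+1$, the complex $P_n$ lies in degrees $<a-M$, so $\Hom(P,P_n)=0$. Thus $P$ is a summand of the cocone of $P\to P_n$. This cocone is an iterated extension of at most $2^n(r(P)+M)$ shifted line bundles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Embed $B$ in $\bP^M$ by $\cO_B(1)$, and let $\varpi\colon X\to\bP^M$ be the composition. Take $\Psi$ from Theorem~\ref{thm:fibration}(i). Put $f=f_\Phi$ and $P=\varpi_*(G\otimes\Phi G)$. This complex is supported on $B$, and
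$$H^\bullet(P|_{\varpi(y)})=H^\bullet(X,G\otimes Q_y\otimes\Phi G).$$

Given $y$, choose $x$ with $f(\pi(x))=\pi(y)$. Write $Q_x=\pi^*J_x$, where $J_x$ is the derived restriction of $\cO_{\varpi(x)}$ from $\bP^M$ to $B$. The perfect complexes $J_y$ and $f_*J_x$ are supported at $\pi(y)$. Near that point, both are Koszul complexes on generating sets of the maximal ideal. Hence $J_y\otimes f_*J_x$ is a direct sum of shifts of $J_y$, one of which is $J_y$ itself. By \eqref{eq:linear}, $Q_y\otimes\Phi G$ is therefore a summand of $Q_y\otimes\Phi(G\otimes Q_x)$.

Each $\Psi T^i\Phi T^j\Psi$ lies in $\Gamma$ and induces $f$ on $B$. For $0\leq i,j\leq d$, the norm of its numerical action is at most a constant times $\|N(\Phi)\|$. Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:degree} give
$$r(P)\leq C_1\frac{\|N(\Phi)\|}{D(f)}.$$
Since $\Phi$ is pure, $P$ is a shift of the pushforward of a sheaf on $X\times X$. Lemma~\ref{lem:resolution} applies with $w=2d$ and gives $\delta(\cS,G\otimes\varpi^*P)\leq C_2\,r(P)$. Lemma~\ref{lem:Thomason} for the kernels $\cO_\Delta$ and $\cR$ gives $\delta(G\otimes\varpi^*P,\Phi G)\leq C_3$. The three constants are independent of $\Phi$, and \eqref{eq:delta} completes the proof.
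\end{proof}

\subsection{The estimate on the base}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Write $L_1\leq L_2$ when $L_2-L_1$ is nef. Put $A=\bigotimes_{i=0}^n(f^i)^*\cO_B(l)$. We first bound $\epsilon_0(G,G\otimes\pi^*L)$ by a constant times the self-intersection number $(A^b)$.

By Fujita's vanishing theorem \cite{Fujita}, which is valid in every characteristic, there is $j_0$ such that $\cO(j)\otimes L'$ has no higher cohomology for all $j\geq j_0$ and all nef line bundles $L'$ on $X$. We may replace the first argument of $\epsilon_0$ by the split generator $G(-j_0-d)$. It then suffices to bound the cohomology of $\cO(j)\otimes\pi^*L$ for finitely many $j\geq j_0$.

The Koszul complex of $b+1$ sections generating $A$ resolves $L$ by fewer than $2^{b+1}$ line bundles $L'=L\otimes A^{\otimes i}$, with $1\leq i\leq b+1$. Each satisfies $0\leq L'\leq(b+2)A$. By Fujita vanishing and Riemann--Roch,
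$$\dim H^\bullet(X,\cO(j)\otimes\pi^*L')=\sum_{p=0}^b\gamma_p\cdot(L')^p,$$
where $\gamma_p$ is a rational $p$-cycle on $B$ depending only on $j$. Every $p$-dimensional subvariety of $B$ is a component of a proper intersection of $b-p$ divisors whose classes are multiples of $\xi$. Hence $|\gamma_p\cdot(L')^p|$ is at most a constant times $\xi^{b-p}\cdot(L')^p$. Since $\xi\leq A$, this gives the bound by $(A^b)$.

Let $u=f_*$ act on the space of numerical curve classes of $B$. Decompose this space into two invariant subspaces, according to whether the eigenvalues have modulus $\leq1$ or $>1$. The powers of $u$ on the first subspace, and of $u^{-1}$ on the second, grow at most polynomially. So there is a constant $c$ with
$$\|u^iv\|\leq cn^c(\|v\|+\|u^nv\|)\qquad(0\leq i\leq n)$$
for every class $v$. By Kleiman's criterion, $\|v\|\asymp\xi\cdot v$ on the cone of effective curves, which $u$ preserves. It follows that $A\leq c'n^{c+1}(\xi+(f^n)^*\xi)$ for a constant $c'$. Thus $(A^b)\leq(c'n^{c+1})^bD(f^n)$.
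\end{proof}

The polynomial equality can fail under the conditions of Theorem~\ref{thm:main}. The failure already occurs for twists by line bundles, whose polynomial entropy is studied in \cite{FFO}.

\begin{eg}\label{eg:pol}
Let $X=C\times C$, where $C$ has genus two. Its canonical bundle is ample, so all autoequivalences are standard and hence pure. Let $F$ be a fiber of a projection, let $\Delta$ be the diagonal, and put $L=\cO(\Delta+F)$ and $\Phi=-\otimes L$. Since $(\Delta+F)^2=0$, we have $(N(\Phi)-1)^2=0$ and $s(N(\Phi))=1$. The effective divisor $\Delta+2F$ has positive square, so $2(\Delta+F)=(\Delta+2F)+\Delta$ is big. Thus $h^0(L^{\otimes n})$ grows quadratically, and $h_0^\pol(\Phi)\geq2$.
\end{eg}

%--------------------
\section{The parity criterion}\label{sec:parity}

\subsection{Generic ranks and the numerical action}
For an autoequivalence $\Phi$, put
$$r_j=\rk\cH^j(K_\Phi),\qquad r(\Phi)=\sum_jr_j,\qquad\rk(\Phi)=\sum_j(-1)^jr_j.$$
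The number $\rk(\Phi)=\rk\Phi(\cO_x)$ is a linear functional of $N(\Phi)$. Condition (b) of Theorem~\ref{thm:parity} says that $r(\Phi)=|\rk(\Phi)|$ for every $\Phi\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Assume (b). Apply Lemma~\ref{lem:sandwich} with $M=0$, with $\Psi\in\Gamma$ of full support, and with $(x,y)$ general. Since $Q_x=Q_y=\cO_X$, we obtain
$$\epsilon_0(G^\vee,\Phi G)\leq C\sum_{i,j=0}^d|\rk(\Psi T^i\Phi T^j\Psi)|\leq C'\|N(\Phi)\|.$$
As $G^\vee$ is a split generator, this and \eqref{eq:lower} give (c). Applying (c) to the powers of $\Phi$ gives (a), as well as $h_0^\pol(\Phi)=s(N(\Phi))$.

Suppose that (b) fails, so that $r(\Phi)>|\rk(\Phi)|$ for some $\Phi\in\Gamma$. Put $V=\bigoplus_jk^{r_j}[-j]$. By Serre's theorems, for some $a\geq0$ there is a morphism $V\otimes\cO(-a,-a)\to K_\Phi$ that is an isomorphism at the generic point. For every $n$, it induces a morphism
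$$V^{\otimes n}\otimes\cO(m-a,m-2a,\ldots,m-2a,m-a)\longrightarrow\cK(\Phi,\ldots,\Phi)\otimes\cO(m,\ldots,m)$$
on $X^{n+1}$ with the same property. The target has the same global cohomology as $(T^m\Phi)^n\cO(m)$. Global sections of a line bundle inject into its generic fiber. So, for $m\geq2a$,
$$\dim H^\bullet(X,(T^m\Phi)^n\cO(m))\geq r(\Phi)^n\,h^0(\cO(m-2a))^{n+1}.$$
Consequently
$$\liminf_{m\to\infty}\frac{e^{h_0(T^m\Phi)}}{m^d}\geq\frac{H^d}{d!}\,r(\Phi).$$
On the other hand, $m^{-d}N(T)^m$ converges to $\frac{H^d}{d!}\Pi$, where $\Pi(v)=\rk(v)[\cO_x]$. The operator $\Pi N(\Phi)$ has rank one and trace $\rk(\Phi)$. By continuity of the spectral radius,
$$\lim_{m\to\infty}\frac{\rho(N(T^m\Phi))}{m^d}=\frac{H^d}{d!}\,|\rk(\Phi)|.$$
Hence $T^m\Phi$ violates (a) for $m\gg0$.

Finally, if all elements of $\Gamma$ are pure, then (b) holds. The last assertion follows from (c) and Lemma~\ref{lem:shift}.
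\end{proof}

\subsection{Varieties with numerically trivial canonical bundle}
Let $k=\bC$ and let $\omega_X$ be numerically trivial. By the Beauville--Bogomolov theorem, $X=X'/\Lambda$ for a finite group $\Lambda$ acting freely on
$$X'=A\times Y_1\times\cdots\times Y_p.$$
Here $A$ is an abelian variety, and each $Y_i$ is either irreducible symplectic or a simply connected strict Calabi--Yau manifold of dimension at least three. Every automorphism of $X'$ is the product of an automorphism of $A$ and of isomorphisms between the factors $Y_i$; see \cite[\S3]{Beauville}.

\begin{prop}\label{prop:Ktrivial}
Let $X$ be an abelian variety over $k$, or a complex projective manifold with numerically trivial canonical bundle. Then some autoequivalence has a kernel with support $X\times X$. In the second case, moreover:
\begin{enumerate}[label=(\roman*)]
\item if \eqref{eq:exp} holds for all autoequivalences, then $X$ is hyperelliptic;
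\item if \eqref{eq:KT} holds for all autoequivalences, then every $Y_i$ has odd dimension.
\end{enumerate}
\end{prop}

\begin{proof}
For an abelian variety $A$, let $\mathsf S\colon\Db(A)\to\Db(\widehat A)$ be the Poincar\'e transform. For an ample $L$ on $\widehat A$, put $\Psi_A=\mathsf S^{-1}\circ(-\otimes L)\circ\mathsf S$. It sends each skyscraper sheaf to a shift of a nonzero vector bundle, so its kernel has full support. This settles the first case.

In the second case, let $\Gamma'\subseteq\Aut\Db(X')$ be the centralizer of $\Lambda$. It is polarized. By \cite[Theorem~6]{Ploog}, there is a homomorphism $\Gamma'\to H^2(\Lambda,\bC^\times)$ whose kernel $\Gamma''$ has the following property: for each $\Phi'\in\Gamma''$, some $\Phi\in\Aut\Db(X)$ has a kernel that pulls back to $\bigoplus_{\lambda\in\Lambda}(\lambda,1)^*K_{\Phi'}$. The normal subgroup $\Gamma''$ has finite index $n$, so it is polarized too.

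The functor $\Psi_A$ commutes with translations. Choose $L$ invariant under the linear parts of the elements of $\Lambda$. Then $\Psi_A$ commutes with the action of $\Lambda$ on $A$.

If $Y_i$ is Calabi--Yau, let $\Psi_i=\ST_\cO^2$ be the square of the spherical twist in the structure sheaf \cite{ST}. We have $\ST_\cO(\cO_x)=I_x[1]$ and $H^\bullet(Y_i,I_x)=\bC[-\dim Y_i]$. So the generic fiber of $K_{\Psi_i}$ has cohomology in exactly two degrees, which differ by $\dim Y_i-1$.

If $Y_i$ is symplectic, let $\Psi_i$ be the $\bP$-twist in the structure sheaf \cite{HT}. Away from the diagonal, its kernel is a shift of the cone of a morphism $\cO[-2]\to\cO$. So its generic fiber has cohomology in two consecutive degrees.

These twists are compatible with isomorphisms of varieties. Hence
$$\Psi'=\Psi_A\boxtimes\Psi_1\boxtimes\cdots\boxtimes\Psi_p$$
lies in $\Gamma'$, and its kernel has full support. By Lemma~\ref{lem:Serre}, so does the kernel of $(T^m\Psi')^n\in\Gamma''$ for $m\gg0$. The corresponding autoequivalence of $\Db(X)$ proves the first assertion.

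In (i), Theorem~\ref{thm:main} shows that all autoequivalences of $\Db(X)$ are pure. Then so are the elements of $\Gamma''$. Hence $\tau^+=\tau^-$ on $\Gamma''$, and on $\Gamma'$ by homogeneity. Theorem~\ref{thm:main} now shows that $\Psi'$ is pure, which forces $p=0$.

In (ii), the same argument with Theorem~\ref{thm:parity} shows that $\Psi'$ satisfies the parity condition. This excludes factors of even dimension.
\end{proof}

%--------------------
\section{Irregularity and purity}\label{sec:geometry}

\subsection{The geometric criterion}
We will use the following standard observation twice. Let $\cG$ be a coherent sheaf and $L$ a line bundle on a projective scheme, with $\cG\otimes L\cong\cG$. Let $\nu\colon C\to\Supp\cG$ be a morphism from a smooth projective curve, and let $r>0$ be the rank of the ordinary pullback of $\cG$. Taking determinants gives
\begin{equation}\label{eq:det}
\nu^*L^{\otimes r}\cong\cO_C.
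\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Let $\Phi$ be an autoequivalence and $x\in X$. Put
$$E=\Phi(\cO_x),\qquad F_i=\Phi^{-1}(\cH^i(E)),\qquad W=\bigcup_i\Supp F_i.$$
Applying $\Phi^{-1}$ to the truncations of $E$ gives a finite tower of triangles
\begin{equation}\label{eq:tower}
A_{i-1}\longrightarrow A_i\longrightarrow F_i[-i],
\end{equation}
which starts at $0$ and ends at $\cO_x$. Autoequivalences commute with the Serre functor, hence with $-\otimes\omega_X$. Thus $E\otimes\omega_X\cong E$ and $F_i\otimes\omega_X\cong F_i$. By \eqref{eq:det}, applied to the cohomology sheaves of the $F_i$, the bundle $\omega_X$ is numerically trivial on $W$.

We claim that $W$ is finite. The subcategory of $\Db(X)$ supported on $W$ is the bounded derived category of the coherent sheaves supported on $W$. So \eqref{eq:tower} is the pushforward of a tower with factors $F_i'[-i]$ on some closed subscheme $\iota\colon W'\hookrightarrow X$ with underlying set $W$. Let $L\in\Pic^0(W')$. Tensoring this tower by $L$ and pushing forward gives another tower ending at $\cO_x$. After applying $\Phi$, we get a tower ending at $E$, with factors $E_i^L[-i]$, where
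$$E_i^L=\Phi\,\iota_*(F_i'\otimes L).$$

For $L=\cO_{W'}$, each $E_i^L$ is a sheaf in degree zero. This is an open condition in families, and a universal line bundle exists fppf-locally on $\Pic^0(W')$. So the condition holds for all $L$ in a nonempty open subset of $\Pic^0(W')$. For such $L$, the long exact cohomology sequences give $E_i^L\cong\cH^i(E)$, and hence $\iota_*(F_i'\otimes L)\cong F_i$. Therefore
$$\cG\otimes L\cong\cG\qquad\text{for every }\cG=\cH^j(F_i').$$
The line bundles with this last property form a group. It contains a nonempty open subset of $\Pic^0(W')$, so it contains all of $\Pic^0(W')$.

The group $\Pic(W')/\Pic^0(W')$ is finitely generated \cite[\S8.4]{BLR}. So there is $n\geq1$ such that $L^{\otimes n}\in\Pic^0(W')$ for every torsion line bundle $L$. Let $\nu\colon C\to W$ be a morphism from a smooth projective curve. Its image lies in the support of some $\cG$. By \eqref{eq:det}, there is $r\geq1$ such that $\nu^*L^{\otimes rn}$ is trivial for every torsion $L$ on $W'$.

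Every class in $H^1(W,\mu_{\ell^a})=H^1(W',\mu_{\ell^a})$ defines a torsion line bundle on $W'$, and $H^1(C,\mu_{\ell^a})=\Pic(C)[\ell^a]$. Hence $rn\,\nu^*$ vanishes on $H^1(W,\mu_{\ell^a})$ for every $a$. It follows that $\nu^*$ vanishes on $H^1(W,\bQ_\ell)$. No connected component of $W$ is therefore irregular, and the hypothesis forces $W$ to be finite.

The object $F=\bigoplus_iF_i$ has no negative self-extensions, since $\Phi(F)$ is a sheaf. For $y\in W$, let $F_y$ be its summand supported at $y$. There is a nonzero map from the top cohomology sheaf of $F_y$ to the bottom one, because both have finite length and support $\{y\}$. If these sheaves lay in different degrees, the map would give a negative self-extension. So $F_y$ lies in a single degree $j_y$.

Near $y$, the factor $F_i[-i]$ of \eqref{eq:tower} thus lies in degree $i+j_y$, and it is a shift of $\cH^{i+j_y}(\cO_x)$. Consequently exactly one $F_i$ is nonzero, and $\Phi(\cO_x)$ is a shifted sheaf. By openness, the shift is locally constant in $x$, hence constant. Then $K_\Phi$ is a shifted sheaf by \cite[Lemma~3.31]{Huy}. Theorem~\ref{thm:main} gives \eqref{eq:exp}.
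\end{proof}

\subsection{Abelian schemes and hyperelliptic varieties}
A nonconstant map from a smooth projective curve to an abelian variety induces a nonzero homomorphism from the Jacobian. It is therefore nonzero on $H^1(-,\bQ_\ell)$. This justifies the example given before Theorem~\ref{thm:irregular}.

We also use the following fact. The Albanese morphism of a complex projective manifold with numerically trivial canonical bundle is a fiber bundle over the Albanese variety, with connected fibers \cite[Theorem~8.3]{Kawamata}. The fibers again have numerically trivial canonical bundle. If the manifold is aspherical, then so are the fibers, and their fundamental groups inject.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $W\subseteq X$ be connected, closed and of positive dimension, with $\omega_X|_W$ numerically trivial. In each case we find a nonconstant morphism from $W$ to an abelian variety.

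In case (i), the given morphism contracts no curve of $W$.

In case (ii), $\omega_X$ is the pullback of the tensor product of the canonical bundle of the base with the Hodge line bundle. The latter is nef, so this tensor product is ample. Hence $W$ lies in a fiber, which is an abelian variety.

For case (iii), we argue by induction on the dimension, for all aspherical projective manifolds with numerically trivial canonical bundle and poly-$\bZ$ fundamental group. In positive dimension the fundamental group is nontrivial, so it surjects onto $\bZ$, and the Albanese variety is nonzero. Either $W$ maps nonconstantly to the Albanese variety, or it lies in a fiber. Subgroups of poly-$\bZ$ groups are poly-$\bZ$, so the induction hypothesis applies to that fiber.

Theorem~\ref{thm:irregular} now gives purity and \eqref{eq:exp}. The last assertion follows from Theorem~\ref{thm:parity} and Proposition~\ref{prop:Ktrivial}.
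\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefold}]
Suppose $H^1(X,\cO_X)\neq0$. An Albanese fiber is a point, an elliptic curve, an abelian surface or a bielliptic surface. Each has poly-$\bZ$ fundamental group, so $X$ does too. Corollary~\ref{cor:examples} applies.

Suppose $H^1(X,\cO_X)=0$. Since $\chi(\cO_X)=0$ and $h^3(\cO_X)\leq1$, we get $h^2(\cO_X)=0$ and $\omega_X\cong\cO_X$. Thus every line bundle on $X$ is spherical. By \cite[Theorem~0.1]{OS}, $X$ is the quotient of an abelian threefold by a free action of $(\bZ/2)^2$ or of the dihedral group of order eight. It therefore carries a nontrivial torsion line bundle $L$.

Put $\Phi=\ST_L^{-1}\circ\ST_{\cO_X}$. The bundles $L$ and $\cO_X$ have the same numerical class, so $N(\Phi)=\id$ and $\rk(\Phi)=0$. There is a triangle
$$\Phi(\cO_x)[-1]\longrightarrow I_x\longrightarrow\RHom(I_x,L)^\vee\otimes L.$$
Since $\Hom(I_x,L)=H^0(X,L)=0$, the second arrow vanishes at the generic point. Hence $r(\Phi)>0=|\rk(\Phi)|$. By Theorem~\ref{thm:parity}, some autoequivalence violates \eqref{eq:KT}.

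The last assertion follows from Proposition~\ref{prop:Ktrivial}(i).
\end{proof}

\begin{thebibliography}{DHKK14}
\small

\bibitem[BK23]{BK} F.~Barbacovi and J.~Kim, \emph{Entropy of the composition of two spherical twists}, Osaka J. Math. \textbf{60} (2023).

\bibitem[Bea83]{Beauville} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bow71]{Bowen} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971).

\bibitem[DHKK14]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014).

\bibitem[DN11]{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011).

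\bibitem[Fan18]{Fan18} Y.-W.~Fan, \emph{Entropy of an autoequivalence on Calabi--Yau manifolds}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[Fan26]{Fan26} Y.-W.~Fan, \emph{Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem[FF23]{FF} Y.-W.~Fan and S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. \textbf{428} (2023).

\bibitem[FFO21]{FFO} Y.-W.~Fan, L.~Fu and G.~Ouchi, \emph{Categorical polynomial entropy}, Adv. Math. \textbf{383} (2021).

\bibitem[FLZ22]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Fuj83]{Fujita} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[Huy06]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

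\bibitem[HT06]{HT} D.~Huybrechts and R.~Thomas, \emph{$\bP$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006).

\bibitem[Kaw85]{Kawamata} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

\bibitem[Kik17]{Kikuta} K.~Kikuta, \emph{On entropy for autoequivalences of the derived category of curves}, Adv. Math. \textbf{308} (2017).

\bibitem[KST20]{KST} K.~Kikuta, Y.~Shiraishi and A.~Takahashi, \emph{A note on entropy of auto-equivalences: lower bound and the case of orbifold projective lines}, Nagoya Math. J. \textbf{238} (2020).

\bibitem[KT19]{KT} K.~Kikuta and A.~Takahashi, \emph{On the categorical entropy and the topological entropy}, Int. Math. Res. Not. IMRN (2019).

\bibitem[KM76]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976).

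\bibitem[Mat21]{Mattei} D.~Mattei, \emph{Categorical vs topological entropy of autoequivalences of surfaces}, Mosc. Math. J. \textbf{21} (2021).

\bibitem[OS01]{OS} K.~Oguiso and J.~Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001).

\bibitem[Orl02]{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002).

\bibitem[Orl09]{OrlovGen} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Ouc20]{Ouchi} G.~Ouchi, \emph{On entropy of spherical twists}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[Plo07]{Ploog} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007).

\bibitem[ST01]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

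\bibitem[Tho97]{Thomason} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[Ueh17]{Uehara} H.~Uehara, \emph{A trichotomy for the autoequivalence groups on smooth projective surfaces}, arXiv:1704.00292.

\bibitem[Yos25]{YosBi} T.~Yoshida, \emph{A note on categorical entropy of bielliptic surfaces and Enriques surfaces}, arXiv:2507.03890.

\bibitem[Yos26a]{YosHK} T.~Yoshida, \emph{Categorical entropies of Hilbert schemes of points on surfaces and hyperk\"ahler manifolds}, arXiv:2601.13526.

\bibitem[Yos26b]{YosAlb} T.~Yoshida, \emph{Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.

\bibitem[Yok20]{Yoshioka} K.~Yoshioka, \emph{Categorical entropy for Fourier--Mukai transforms on generic abelian surfaces}, J. Algebra \textbf{556} (2020).

\end{thebibliography}

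\end{document}
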